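# A short proof of Bogatyrev's theorem on PS-3 equations and pairs of pants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogatyrev showed that the antisymmetric eigenfunctions of the Poincaré–Steklov equation PS-3 correspond to an explicit list of pairs of pants spread over the sphere. We give a shorter, self-contained proof. One application of the argument principle shows that the relevant map $p$ omits the values $\pm1$. The level curves of $\arg\frac{p-1}{p+1}$ then cut the pants into two or three strips, from which the list is read off.

## 1. The theorem

### The equation

Let $I=[-1,1]$. An *eigenfunction* is a real Hölder function $u\not\equiv0$ on $I$ such that

$$
\lambda\,\mathrm{v.p.}\!\int_I\frac{u(t)\,dt}{t-x}-\mathrm{v.p.}\!\int_I\frac{u(t)R'(t)\,dt}{R(t)-R(x)}=\mathrm{const},\qquad -1<x<1. \tag{1}
$$

The hypotheses on $R$ are those of [1]. It is a real rational function of degree three that maps $I$ diffeomorphically onto itself. It has four distinct real critical values $a_k\neq\pm1$, numbered so that the real points with non-real preimages fill $(a_1,a_2)$ and $(a_3,a_4)$. Call $[a_1,a_2]$ the *blue* slot, $[a_3,a_4]$ the *green* slot and $[-1,1]$ the *red* slot.

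Off the blue and green slots, $R$ has three inverse branches $x_1,x_2,x_3$, which commute with complex conjugation. Crossing the blue slot exchanges $x_1,x_2$, and crossing the green slot exchanges $x_1,x_3$. (The two non-real preimages merge at both ends of a slot, and the two transpositions differ because the covering is connected.) The case treated in [1] is that $I$ lies in the annular sheet, the image of $x_1$. The three slots are then disjoint. As in [1], we normalise so that none contains $\infty$.

Let $P$ be the sphere cut along the three slots. It is a compact bordered Riemann surface, a pair of pants with coloured boundary. Its local coordinate at an end $a$ of a slot is $\sqrt{y-a}$. Write $y^\pm=y\pm i0$ for points on opposite banks, and put

$$
w^2=(y^2-1)\prod_{k=1}^4(y-a_k),\qquad w\sim y^3\ \text{ at }\infty .
$$

### The model pants

Put $\varepsilon=e^{2\pi i/3}$ and $\mu=\sqrt{(3-\lambda)/(2\lambda)}$. For $1<\lambda<3$, that is $0<\mu<1$, consider three coloured circles:

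$$
\text{red } C:\ \mu(|p|^2+1)=2\operatorname{Re}p,\qquad
\text{green: }\varepsilon\hat{\mathbb R},\qquad
\text{blue: }\varepsilon^2\hat{\mathbb R}. \tag{2}
$$

For $1<\lambda<2$ the red circle misses the other two. Let $\alpha$ be the annulus between red and green, and $\bar\alpha$ the annulus between red and blue. To *sew* two surfaces spread over the sphere means to cut them along arcs with the same projection and reglue crosswise. The basic models are:

* $\mathcal P_1$: the annuli $\alpha$ and $\bar\alpha$, sewn along a segment from a point $h\in\operatorname{int}(\alpha\cap\bar\alpha)$ to $C$.
* $\mathcal P_{12}$ and $\mathcal P_{13}$: the same, with $h$ on the ray $-\varepsilon^2(0,\infty)$ or $-\varepsilon(0,\infty)$ respectively.
* $\mathcal P_2$: the annulus $\alpha$ slit along $-\varepsilon^2[h_1,h_2]$, where $0<h_1<h_2$.
* $\mathcal P_3$: the annulus $\bar\alpha$ slit along $-\varepsilon[h_1,h_2]$, where $0<h_1<h_2$.

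The general model $\mathcal P_s(\lambda,\dots|m_1,m_2)$, with $m_1,m_2\ge0$, is obtained by sewing in $m_1$ copies of $\alpha$ along an arc from the red to the green boundary, and $m_2$ copies of $\bar\alpha$ along an arc from the red to the blue boundary.

The *twin* of a model is obtained by replacing $h$ with $1/\bar h$, or $(h_1,h_2)$ with $(1/h_2,1/h_1)$. The definition of an *antisymmetric* eigenfunction is recalled at the end of §2.

**Theorem** (Bogatyrev [1, Theorem 1]). *Let $\lambda\ne1,3$. Antisymmetric eigenfunctions exist only if $1<\lambda<2$. Up to proportionality, they correspond bijectively to the models $\mathcal P_s(\lambda,\dots|m_1,m_2)$, $s=1,2,3,12,13$, that are conformally equivalent to $P$ with colours preserved, twins being identified. If $p$ is the equivalence followed by the projection to the sphere, then up to a constant factor*

$$
u(x)=\sqrt{\frac{(y-y_1)(y-y_2)}{p'(y^+)\,p'(y^-)}}\ \frac{p(y^+)-p(y^-)}{w(y^+)},\qquad y=R(x). \tag{3}
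$$

*For $s=1$, the point $y_1=\bar y_2$ is the critical point of $p$. Otherwise $y_1,y_2$ are the coordinates of its boundary critical points, which coincide for $s=12,13$.*

A factor $y-\infty$ is to be read as $1$.

The identification of twins is implicit in [1], where it is the choice of sign of $\sqrt{J_0}$. It is unavoidable: we shall see that the twin is also equivalent to $P$ and gives the same $u$. One may instead normalise $|h|\ge1$ or $h_1h_2\ge1$, as I recall is done in [4].

### Previous work and what is new

The only earlier proofs known to me are Bogatyrev's: the one in [1], which builds on [2, 3], and its extension in [4] to the other positions of $I$. Those other positions are not considered here.

The proof in [1] reduces (1) to a monodromy problem. It passes to branched projective structures through the rulings of a quadric and a spinor representation. It then classifies these structures using two disc-gluing constructions, several Riemann–Hurwitz counts, dessins d'enfants and a case analysis of their cells. The singular quadric is referred to another paper, and the types $12$ and $13$ are only indicated.

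I retain Bogatyrev's Cauchy-integral reduction, his functions $p^\pm$ and circles (2), and his idea of bounding the branching by a quadratic differential. Everything needed about them is proved below. The simplifications are these.

1. The functions $p^\pm$ are the eigenlines of a traceless $2\times2$ matrix $N$. The single differential $\det dN$ bounds their branching, for the singular quadric as well.
2. One argument-principle identity (Lemma 2) gives the opposite bound and shows that $p$ omits $\pm1$. It replaces both disc gluings and all the Riemann–Hurwitz counts.
3. The maximum principle gives $\lambda<2$, and a decomposition into at most three strips gives all five types (Proposition 4). This replaces the dessins and the analysis of their cells.

The tools are classical. Lemma 2 is modelled on the count of critical points of harmonic measure [6]. Cutting along critical trajectories is standard for quadratic differentials and slit domains [7, 8].

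## 2. From an eigenfunction to a matrix

"Holomorphic on $P$" includes the boundary. Conjugation acts on $P$ and exchanges opposite banks. Put $f^*(y)=\overline{f(\bar y)}$ and $f^\pm=f(y^\pm)$, and say that $f$ has *no jump* if $f^+=f^-$ on all slots.

The *weight* of a divisor is its degree with boundary points counted as one half. We write $\operatorname{Crit}p$ for the critical divisor of a map $p$ to the sphere.

We have $w^*=w$ and $w^-=-w^+$. The form $dy/w$ is holomorphic on $P$ and imaginary along $\partial P$, and its only zero is a simple one at $\infty$. The theorems of Morera and Liouville therefore give:

> **(L)** A holomorphic function on $P$ with no jump is constant. A nonzero holomorphic quadratic differential on $P$ with no jump equals $T(y)\,dy^2/w^2$ for a polynomial $T$ of degree at most $2$. Its divisor has weight $2$.

We use the standard facts on the Cauchy integral of a Hölder function $u$ on $I$ [5]. Its boundary values are the principal value $\pm\,\pi iu$. The principal value is unbounded near an end where $u\ne0$. If $u(\pm1)=0$, the integral is Hölder up to both banks, ends included.

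**Lemma 1.** *Let $\lambda\ne1,3$ be real. Eigenfunctions correspond linearly and bijectively to nonzero holomorphic maps $W=W^*:P\to\mathbb C^3$ with $W(\bar y)=DW(y)$ on $\partial P$. Here $S=W_1+W_2+W_3$, and $D$ is the following reflection:*

| slot | $D$ negates | $D$ fixes the plane |
|---|---|---|
| red | $(1,0,0)$ | $S=\lambda W_1$ |
| blue | $(1,-1,0)$ | $W_1=W_2$ |
| green | $(1,0,-1)$ | $W_1=W_3$ |

*On the red slot, $W_1^+-W_1^-=\pm2\pi i\,u(x)$ at $y=R(x)$, with the sign of $R'$. If an eigenfunction exists, then $0<\lambda<3$.*

*Proof.* Put $\Phi(x)=c+\int_Iu(t)(t-x)^{-1}dt$ and $W_k(y)=\Phi(x_k(y))$. The blue and green relations express the exchange of branches. On the red slot only $W_1$ jumps.

If $Q$ is the denominator of $R$, then

$$
\frac{R'(t)}{R(t)-y}=\sum_k\frac1{t-x_k(y)}-\frac{Q'(t)}{Q(t)}.
$$

So (1) says that the mean of $(S-\lambda W_1)^\pm$ is constant on the red slot. Since $\lambda\ne3$, exactly one $c$ makes this constant zero, and that $c$ is real. This gives the red relation, which reads

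$$(\lambda-1)(W_1^++W_1^-)=2(W_2+W_3).$$

The right side is bounded, so $u(\pm1)=0$ and $W$ is continuous on $P$. By Morera's theorem, $DW$ continues $W$ holomorphically across each bank. At an end of a slot the continuation is $W(-\zeta)=DW(\zeta)$, where $\zeta=\sqrt{y-a}$.

Conversely, given $W$, the rule $\Phi(x_k(y))=W_k(y)$ defines a function holomorphic off $I$ with Hölder boundary values. It differs by a constant from the Cauchy integral of the real function $u=(\Phi^+-\Phi^-)/2\pi i$. The same computation then gives (1). If $u\equiv0$, then $\Phi$ is constant, and the red relation forces $W=0$.

Finally, the form $\bar S\,dS-\lambda\sum\bar W_k\,dW_k$ has no jump. This is clear on the blue and green slots. On the red slot, substitute $W_1^\pm=m\pm j$ and $S^\pm=\lambda m\pm j$. Stokes' theorem now gives

$$
\iint_P|S'|^2=\lambda\sum_k\iint_P|W_k'|^2 .
$$

The function $S$ jumps, so it is not constant and $\lambda>0$. Cauchy–Schwarz gives $\lambda\le3$. ∎

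Non-real $\lambda$ cannot occur: both integrals in (1) would be constant, so $u$ would also solve (1) with $\lambda=4$. From now on $0<\lambda<3$ and $\lambda\ne1$, so $\mu>0$ and $\mu\neq1$.

Identify $\mathbb C^3$ with the traceless $2\times2$ matrices by

$$
N=\begin{pmatrix}\mu S&-B\\ A&-\mu S\end{pmatrix},\qquad
A=W_1+\varepsilon^2W_2+\varepsilon W_3,\quad B=W_1+\varepsilon W_2+\varepsilon^2W_3 .
$$

Up to scalars, the three negated vectors become the invertible matrices

$$
G_r=\begin{pmatrix}\mu&-1\\1&-\mu\end{pmatrix},\qquad
G_b=\begin{pmatrix}0&\varepsilon\\1&0\end{pmatrix},\qquad
G_g=\begin{pmatrix}0&\varepsilon^2\\1&0\end{pmatrix}.
$$

The corresponding traces $\operatorname{tr}(GN)$ are

$$\tfrac3\lambda(S-\lambda W_1),\qquad (\varepsilon-1)(W_1-W_2),\qquad (\varepsilon^2-1)(W_1-W_3).$$

Traceless matrices satisfy $GN+NG=\operatorname{tr}(GN)\cdot\mathbf 1$. Hence $N\mapsto-GNG^{-1}$ negates $G$ and fixes the plane $\operatorname{tr}(GN)=0$, so it is the reflection $D$. The conditions of Lemma 1 become

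$$
N(\bar y)=-GN(y)G^{-1}\ \text{ on }\partial P,\qquad N^*=-ENE,\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \tag{4}
$$

By (4) and (L), $\det N$ is a real constant $-\kappa^2$. Let $(p,1)^t$ and $(q,1)^t$ span the eigenlines of $N$ for $\kappa$ and $-\kappa$. This defines holomorphic maps $p,q:P\to\hat{\mathbb C}$. If $\kappa=0$, they coincide and extend across the isolated zeros of $N$. When $A\not\equiv0$,

$$
Ap=\mu S+\kappa,\qquad Aq=\mu S-\kappa,\qquad Apq=B. \tag{5}
$$

These are the functions $p^\pm$ of [1], whose vector $V$ is a constant multiple of $(A,\mu S,B)$.

Let matrices act as Möbius maps. Each $G$ is then an involution, and (4) gives

$$
q(\bar y)=Gp(y),\qquad p(\bar y)=Gq(y)\qquad\text{on }\partial P. \tag{6}
$$

It also gives $q=1/p^*$ if $\kappa^2\ge0$, and $p=1/p^*\neq q$ if $\kappa^2<0$. Following [1], we call $u$ **antisymmetric** if $q=1/p^*$. The singular case $\kappa=0$ is included.

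## 3. Counting critical points

Let $1<\lambda<3$. On the sphere minus $\{\pm1\}$ introduce an angle $\theta$ and a height $v$ by

$$
z=\frac{p-1}{p+1}=e^{\tau+i\theta},\qquad v=\sqrt3\,\sinh\tau .
$$

For $p\ne0,\infty$, the number $p=(1+z)/(1-z)$ is a positive multiple of $-\sinh\tau+i\sin\theta$. The circle $C$ is $|z|^2=(1-\mu)/(1+\mu)$. So the circles (2) are three graphs over the $\theta$-circle:

$$
\text{green: }v=\sin\theta,\qquad \text{blue: }v=-\sin\theta,\qquad
\text{red: }v=-\rho,\quad \rho=\sqrt{\frac{3-\lambda}{\lambda-1}} . \tag{7}
$$

No point lies on all three. The ray $-\varepsilon^2(0,\infty)$ is the part $0<\theta<\pi$ of the blue graph, which is exactly its part below the green graph.

**Lemma 2.** *Let $p$ be meromorphic on $P$ and map each boundary component into the circle of its colour. Then $\operatorname{Crit}p$ has weight $1+n$, where $n$ is the number of solutions of $p=\pm1$, counted with multiplicity.*

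*Proof.* The map $p$ is not constant. Consider the meromorphic function $f=(dz/z)\big/(dy/w)$, which has no poles on $\partial P$.

By (7), along each boundary component $\tau$ is a smooth function of $\theta$, so $dz/z=(\tau'(\theta)+i)\,d\theta$. Since $dy/w$ is imaginary there, $f$ is a real function times $1-i\tau'(\theta)$. This last factor stays in the right half-plane. Hence the form $\operatorname{Im}(df/f)=d\arg(1-i\tau')$ has integral zero over each component.

By the argument principle, with half-residues at boundary zeros, the divisor of $f$ has weight $0$. So the divisor of $dz/z$, like that of $dy/w$, has weight $1$. But this divisor is $\operatorname{Crit}p$ minus the zeros and poles of $z$, counted with multiplicity. ∎

Call a meromorphic function $p$ on a coloured pair of pants **admissible** if

* it maps each boundary component into the circle of its colour,
* $\operatorname{Crit}p$ has weight $1$, and
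* it omits $\pm1$.

## 4. Eigenfunctions and admissible maps

For admissible $p$ on $P$, the divisor $\operatorname{Crit}p$ consists of one interior point or of two possibly equal boundary points. Define $y_1,y_2$ as in the Theorem. Then $q=1/p^*$ is also admissible, and

$$
\Omega_p=(y-y_1)(y-y_2)\frac{dy^2}{w^2}\quad\text{has divisor}\quad\operatorname{Crit}p+\operatorname{Crit}q. \tag{8}
$$

**Proposition 3.** *Antisymmetric eigenfunctions exist only for $1<\lambda<3$. Up to proportionality, they correspond bijectively to the unordered pairs $\{p,1/p^*\}$ of admissible maps on $P$, and (3) holds.*

*Proof.* **From $u$ to $p$.** Antisymmetry and (6) give $1/\bar p=Gp$ on $\partial P$. On the red, blue and green components this reads

$$\mu(|p|^2+1)=2\operatorname{Re}p,\qquad p=\varepsilon\bar p,\qquad p=\varepsilon^2\bar p .$$

The first equation has no solution if $\mu>1$. So $1<\lambda<3$, and these are the circles (2). In particular $p$ and $q$ are not constant, and $A\not\equiv0$.

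The quadratic differential $\Omega=-\det dN$ is holomorphic, and by (4) it has no jump. By (5),

$$
\Omega=d(Ap)\,d(Aq)-dA\,d(Apq)=A^2\,dp\,dq\not\equiv0 .
$$

At any given point we can make $p$ and $q$ finite by conjugating $N$ with a constant matrix, and this does not change $\Omega$. Hence

$$\operatorname{div}\Omega\ge\operatorname{Crit}p+\operatorname{Crit}q .$$

The left side has weight $2$ by (L). The two terms on the right have equal weight, which is $1+n$ by Lemma 2. Therefore $n=0$, the map $p$ is admissible, and the inequality is an equality. By (8) and (L),

$$
A^2\,dp\,dq=\mathrm{const}\cdot\Omega_p. \tag{9}
$$

By (9) and (5), the pair $\{p,q\}$ determines $N$, and hence $u$, up to a factor. Rescaling $u$ does not change the pair.

**The formula.** On the red slot, $\operatorname{tr}(G_rN^+)=\frac3\lambda(S-\lambda W_1)^+$ is a nonzero constant multiple of $u$. In the next three displays, evaluate $A,p,q$ at $y^+$ unless another argument is shown. By (5),

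$$u=\mathrm{const}\cdot A\,\bigl(pq-\mu(p+q)+1\bigr).$$

By (6), $p(y^-)=(\mu q-1)/(q-\mu)$, so

$$
p(y^+)-p(y^-)=\frac{pq-\mu(p+q)+1}{q-\mu},\qquad p'(y^-)=\frac{(1-\mu^2)\,q'}{(q-\mu)^2}.
$$

Thus $u=\mathrm{const}\cdot A(q-\mu)\bigl(p(y^+)-p(y^-)\bigr)$, while (9) gives

$$
A^2(q-\mu)^2=\mathrm{const}\cdot\frac{(y-y_1)(y-y_2)}{w^2\,p'(y^+)\,p'(y^-)} .
$$

This proves (3).

**From $p$ to $u$.** Let $p$ be admissible and put $q=1/p^*$. The boundary conditions give (6). By Lemma 1, it suffices to find a holomorphic traceless $N\not\equiv0$ that satisfies (4) and has eigenlines $p,q$.

Suppose first that $p\not\equiv q$, and consider

$$F=\Omega_p\,\frac{(p-q)^2}{dp\,dq}.$$

This function is symmetric in $p,q$ and is unchanged when one Möbius map is applied to both. By (6) it has no jump. Making $p,q$ locally finite and using (8), we see that $F$ is holomorphic and vanishes exactly where $p=q$. By (L) it is a nonzero constant, so $p\ne q$ everywhere.

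Let $N$ act as $1$ on the line $p$ and as $-1$ on the line $q$. Then (4) follows from (6) and from $p^*=Eq$, $q^*=Ep$.

Suppose now that $p\equiv q$. Then $\operatorname{Crit}p$ is invariant under conjugation. At an end of a slot, $p(-\zeta)=Gp(\zeta)$, and $G$ is conjugate to $p\mapsto-p$. So $p$ has odd local degree there, and no end is a simple critical point. It follows that $y_1=y_2\in\hat{\mathbb R}$, and by (8) the form $(y-y_1)\,dy/w$ has divisor $\operatorname{Crit}p$. Put

$$
N=\frac{i(y-y_1)}{w}\,M(p),\qquad M(p)=\frac1{p'}\begin{pmatrix}p&-p^2\\1&-p\end{pmatrix}.
$$

For every Möbius map $L$ we have $M(Lp)=LM(p)L^{-1}$, as one checks on $ap+b$ and $1/p$. Hence $N$ is holomorphic, including at the poles of $p$, and its kernel is the line $p$. The same identity gives (4), using (6), $w^-=-w^+$ and $p^*=Ep$. ∎

## 5. Classification of admissible maps

For an admissible map, let $2\pi d_g$ and $2\pi d_b$ be the increments of $\theta$ along the positively oriented green and blue boundaries. The *data* of the map are the kind of its critical points, its critical values, and $(d_g,d_b)$.

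The projections of the models are admissible. Sewing in an annulus creates no critical point and raises $d_g$ or $d_b$ by one. So the models have the following data, each entry belonging to exactly one model.

| $s$ | critical points | critical values | $(d_g,d_b)$ |
|---|---|---|---|
| 1 | one simple, interior | any point of $\operatorname{int}(\alpha\cap\bar\alpha)$ | $(m_1+1,\,m_2+1)$ |
| 12 | one double, blue | any point of $-\varepsilon^2(0,\infty)$ | $(m_1+1,\,m_2+1)$ |
| 13 | one double, green | any point of $-\varepsilon(0,\infty)$ | $(m_1+1,\,m_2+1)$ |
| 2 | two simple, blue | any two distinct points of $-\varepsilon^2(0,\infty)$ | $(m_1+1,\,m_2)$ |
| 3 | two simple, green | any two distinct points of $-\varepsilon(0,\infty)$ | $(m_1,\,m_2+1)$ |

**Proposition 4.** *Let $p$ be admissible on a pair of pants $X$. Then $\lambda<2$, and the data of $p$ occur in the table. For given $\lambda$, the data determine $(X,p)$ up to a colour-preserving conformal isomorphism commuting with the maps to the sphere.*

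*Proof.* Since $p$ omits $\pm1$, the coordinates $(\theta,v)$ are defined on all of $X$.

**Step 1: floors and ceilings.** Call a noncritical boundary point a *floor* point if $X$ locally lies above the corresponding graph (7), and a *ceiling* point if $X$ locally lies below it. Along the oriented boundary, $\theta$ increases on ceilings and decreases on floors. It reverses direction exactly at the simple critical points, so each component has an even number of these.

Hence at most one boundary component contains critical points. Passing to the mirror image of $X$ and to $\bar p$ exchanges green and blue and preserves the table. We may therefore assume that the green component has no critical point. It then covers its graph, and is entirely floor or entirely ceiling.

The map $p$ is open at interior points and at boundary critical points. So $v$ attains its extrema only at noncritical boundary points. In particular $v\le1$. The green component reaches $v=1$, so it is a ceiling.

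The green component also reaches $v=-1$, and $X$ extends below it there. So $\min v<-1$, and this minimum can only be attained on the red component. Therefore $\rho>1$, that is, $\lambda<2$. Every red point is a minimum of $v$, and hence a noncritical floor point.

If the blue component has no simple critical point, $\theta$ is monotone along it, so it too reaches $v=1$. It is then a ceiling, apart from a possible double critical point. Otherwise its two simple critical points divide it into a ceiling arc and a floor arc.

**Step 2: strips.** A *vertical* is a maximal arc in $X$ on which $\theta$ is constant and which has no critical point in its interior. The height $v$ is strictly monotone along it. By compactness, it runs from a floor or critical point up to a ceiling or critical point. A line $\theta=\mathrm{const}$ meets each graph once, so *no vertical has both ends on the same boundary component*.

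Call a vertical that issues from a critical point a *separatrix*. The total angle is $4\pi$ at an interior critical point, $3\pi$ at a double boundary point, and $2\pi$ at a simple boundary point. These points therefore emit $4$, $3$ and $2$ separatrices respectively, alternately descending and ascending. At a double boundary point the two outer ones descend, because the adjacent boundary is a ceiling.

In every case there are thus exactly two descending separatrices. They can end only on the red component, and they divide it into two open arcs.

Take one of these two arcs, or the blue floor arc if there is one. The verticals rising from it meet no critical point. They are transverse to the boundary, so they vary continuously, and their upper ends fill an open ceiling arc. They sweep out a *strip*. With $\theta$ continued as a real function, $(\theta,v)$ identifies the strip with the plane region between two of the graphs (7) over an open interval.

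Following verticals downwards shows that every point off the separatrices lies in exactly one strip. The parametrisation of a strip is a local isometry for $d\theta^2+dv^2$, so it extends continuously to the two vertical sides. Thus $X$ consists of two or three strips, glued along the separatrices.

A generic blue ceiling point descends to the red component. So does a generic green point with $\sin\theta<0$, since the blue graph lies above it. Hence one red arc carries a strip $\Sigma_g$ with green top, and the other carries a strip $\Sigma_b$ with blue top. Along the descending separatrices, the left side of each is glued to the right side of the other. It remains to find the widths and the other gluings.

**Step 3: one critical point.** Suppose there is a single critical point, interior or double, with value $h$. Then $\Sigma_g$ and $\Sigma_b$ are the only strips, and their sides lie over $\theta(h)$.

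The top of $\Sigma_g$ is an open arc containing all but finitely many green points, hence all but one. So $\Sigma_g$ has width $2\pi d_g$, and $d_g\ge1$. The omitted green point is the end of an ascending separatrix. Along this separatrix, above the height of $h$, the two sides of $\Sigma_g$ are glued to each other.

Likewise $\Sigma_b$ has width $2\pi d_b$, and $d_b\ge1$. If the critical point is interior, the two sides of $\Sigma_b$ are glued to each other above $h$. If it is on the boundary, it is itself the omitted blue point, and nothing remains to be glued.

So $h$ lies strictly above the red graph and strictly below the green graph. It lies strictly below the blue graph in the interior case, and on it in the boundary case. These are rows 1 and 12. The strips and all their gluings are determined by $h,d_g,d_b$.

**Step 4: two critical points.** Now a third strip $\Sigma_0$ rises from the blue floor arc. Its sides are the two ascending separatrices. Its verticals and its sides can end only on the green component. Hence $-\sin\theta<\sin\theta$ on the closed floor arc, which therefore lies over an interval $[\theta_1,\theta_2]\subset(0,\pi)$. So the critical values are two distinct points of $-\varepsilon^2(0,\infty)$.

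The ascending separatrices divide the green component into the tops of $\Sigma_0$ and $\Sigma_g$. The top of $\Sigma_b$ is the whole blue ceiling arc. By the definition of $d_g$ and $d_b$, the strips lie over the intervals

$$
\Sigma_0:\ (\theta_1,\theta_2),\qquad
\Sigma_g:\ (\theta_2,\ \theta_1+2\pi d_g),\qquad
\Sigma_b:\ (\theta_1,\ \theta_2+2\pi d_b).
$$

Their widths are positive, so $d_g\ge1$ and $d_b\ge0$. This is row 2. Each side of $\Sigma_g$ is glued to the opposite side of $\Sigma_b$ below the blue graph, and to the opposite side of $\Sigma_0$ above it. Again the data determine the strips and all their gluings.

In both cases, two admissible pairs with the same data are related by a colour-preserving homeomorphism commuting with the maps to the sphere. It is holomorphic off the critical points, hence everywhere. ∎

## 6. Proof of the Theorem

By Proposition 3, antisymmetric eigenfunctions up to proportionality correspond bijectively to pairs $\{p,1/p^*\}$ of admissible maps on $P$, and they are given by (3).

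By Proposition 4, an admissible $p$ exists only if $1<\lambda<2$, and it has the same data as exactly one model. It is therefore a colour-preserving conformal equivalence of $P$ with that model, followed by the projection.

Conversely, every such equivalence gives an admissible $p$. The model determines $p$, because a colour-preserving conformal automorphism of a pair of pants is the identity. Indeed, it is an orientation-preserving isometry of the hyperbolic metric with geodesic boundary, and it fixes pointwise the unique shortest arc between two boundary components.

Finally, the critical values of $1/p^*$ are those of $p$ inverted in the unit circle. Its numbers $d_g,d_b$ are the same as those of $p$, since conjugation reverses the orientation of $\partial P$ and inversion sends $\theta$ to $\pi-\theta$. So $p$ and $1/p^*$ belong to twin models. ∎
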